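# Critical shear rate for steady contact line motion in a two phase fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a two phase fluid can be sheared before an interface spanning the channel loses its steady state. The fluid does not slip at the walls, and the contact lines move by diffusion. For the nonlinear sharp interface equations we prove that steady states exist when $Ca\,\ln(1+L^2/l_D^2)$ is small and do not exist when it is large. Here $Ca$ is the capillary number, $L$ the channel width and $l_D$ a diffusion length, and the bounds are uniform in $L/l_D$. An analogous result holds for a passive interface. As $L/l_D\to\infty$ the thresholds for existence and nonexistence coincide. For a right contact angle both are asymptotic to $[7\zeta(3)-6]/[2\pi\ln(L/l_D)]$. The nonexistence results cover single valued interfaces whose slope is bounded against the shear and unrestricted along it.

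---

We ask up to what wall speed the interface in a sheared two phase fluid can remain stationary. Chen, Jasnow and Viñals [1] showed that diffusion of the order parameter lets contact lines move although the fluid does not slip. They derived scaling forms for the steady interface, and supported them by perturbation theory and by simulations at small deflection. A scaling form does not say for which values of its arguments a solution exists. We address this question for the full nonlinear interface equations of Ref. [1]. Diffusion turns out to sustain a steady state only up to a finite shear rate. We locate this rate to within a constant factor for every mobility, and find its exact leading behavior in a wide channel.

The flow near a moving contact line was found by Huh and Scriven [2]. Cox [3] matched it to a slip region, and his expansion predicts a maximum speed at which the apparent contact angle vanishes. The transition has been analyzed by formal asymptotics in lubrication theory [4], and computed in Couette flow with slip and diffuse interface models [5–7]. For diffuse interfaces [8], scaling arguments and simulations identify an effective slip length proportional to the geometric mean of mobility and viscosity [9–11].

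Rigorous work includes the logarithmic law of Cox and Voinov for thin film equations [12], and local well-posedness for a Stokes wedge of small angle with Navier slip [13]. Well-posedness is also known for diffusive interfaces meeting a free slip wall at a right angle [14]. We know of no published proof that steady states of the present problem are lost, or that they persist up to the speed predicted by Cox. Our argument develops the balance between capillary work and dissipation used by de Gennes [15], which we make exact and localize in scale.

The fluid is two dimensional and lies between walls at $x=0$ and $x=L$, which move with velocities $\mp(V_0/2)\hat{\bf y}$. As in Ref. [1], both phases have viscosity $\eta$ and mobility $M$, inertia is neglected, and the interfacial thickness is negligible. Let $\sigma$ be the surface tension and $\Delta\phi$ the miscibility gap, and define

$$Ca=\frac{\eta V_0}{\sigma},\qquad l_0=\sqrt{\frac{M\sigma}{V_0\Delta\phi^2}},\qquad l_D=l_0\sqrt{Ca}=\frac{\sqrt{M\eta}}{\Delta\phi}.$$

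We write $\ell=l_D/L$ and $\lambda=l_0/L$. Lengths are measured in units of $L$, velocities in units of $V_0$, and the chemical potential $\mu$ in units of $\eta V_0/(L\Delta\phi)$.

The channel is then $\Omega=\{0<x<1\}$. The interface $\Gamma$ is the graph of a function $Y\in C^1[0,1]$, oriented from left to right, with arc length $s$ and upward normal ${\bf n}$. Its tangent makes an angle $\alpha$ with the $x$ axis. With $S=\sin\alpha$, its curvature is $\kappa=d\alpha/ds=dS/dx$. The velocity ${\bf v}=(x-\frac12)\hat{\bf y}+{\bf u}$ and the chemical potential satisfy

$$-\nabla^2{\bf u}+\nabla p=\mu\,{\bf n}\,\delta_\Gamma,\qquad \nabla\cdot{\bf u}=0,\qquad \ell^2\nabla^2\mu={\bf v}\cdot{\bf n}\,\delta_\Gamma, \tag{1}$$

with ${\bf u}=0$ and $\partial_x\mu=0$ at the walls. The Gibbs-Thomson relation and the equilibrium contact angle $\theta_e$ give

$$\kappa=Ca\,\mu\ \text{ on }\Gamma,\qquad S(0)=S_0,\qquad S(1)=-S_0,\qquad S_0=\cos\theta_e. \tag{2}$$

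By symmetry we may take $0<\theta_e\le\pi/2$.

Write ${\bf u}=(-\psi_y,\psi_x)$, $q=x(1-x)/2$ and $\Psi=\psi-q$, so that ${\bf v}\cdot{\bf n}\,ds=d\Psi$ on $\Gamma$. We require $\psi\in H^2_0(\Omega)$ and $\nabla\mu\in L^2(\Omega)$, which expresses decay to Couette flow with no diffusive flux from infinity. Equations (1) are understood in the weak form

$$\int_\Omega\nabla\nabla\psi:\nabla\nabla w=\int_\Gamma\mu\,dw\qquad\text{for all } w\in H_0^2(\Omega), \tag{3}$$

$$\ell^2\int_\Omega\nabla\mu\cdot\nabla f=-\int_\Gamma f\,d\Psi\qquad\text{for all } f \text{ with }\nabla f\in L^2(\Omega). \tag{4}$$

A steady state is a solution of Eqs. (2)–(4). For a passive interface, $\psi=0$ and Eq. (3) is dropped. Only $Ca/\ell^2=\lambda^{-2}$ then matters, so in that case we set $\ell=1$ and $Ca=\lambda^{-2}$.

We call a steady state *admissible* if $Y'\ge-b$, where $b>\cot\theta_e$ is fixed but arbitrary. No upper bound on $Y'$ is imposed, so the shear may draw the interface into a film of any length. Below, $c$ and $C$ are positive constants that may change from line to line. Unless stated otherwise they depend only on $\theta_e$ and $b$.

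The origin of the threshold can be seen from the dissipation. For a region $U$ define

$$E(U)=\int_U\left(|\nabla\nabla\psi|^2+\ell^2|\nabla\mu|^2\right),\qquad E=E(\Omega).$$

Taking $w=\psi$ and $f=\mu$, and integrating by parts with Eq. (2), gives

$$E=\int_\Gamma\mu\,dq,\qquad Ca\,E=\int_0^1S'q'\,dx=\int_0^1S\,dx<1. \tag{5}$$

Surface tension therefore limits the dissipation. Heuristically, at distance $\rho$ from a contact line the fluid can either flow around the interface, at a cost of order one, or diffuse across it, at a cost of order $\rho^2/\ell^2$. Summing the smaller cost over scales gives a quantity of order

$$\Lambda=\ln(1+\ell^{-2}),$$

which suggests that Eq. (5) fails once $Ca\,\Lambda$ is large.

We prove three statements. For a passive interface, an admissible steady state

$$\text{exists if } (L/l_0)^2\le c,\qquad\text{and does not exist if } (L/l_0)^2\ge C. \tag{6}$$

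For an active interface and every $\ell>0$, an admissible steady state

$$\text{exists if } Ca\,\Lambda\le c,\qquad\text{and does not exist if } Ca\,\Lambda\ge C. \tag{7}$$

Finally, let $Ca_-$ be the largest number below which every capillary number has an admissible state. Let $Ca_+$ be the supremum of all capillary numbers that have one. Then, independently of $b$,

$$\lim_{\ell\to0}Ca_\pm\ln\frac1\ell=\Pi_c\equiv\frac1\pi\int_0^{\theta_e}\left[\frac{\vartheta(\pi-\vartheta)}{\sin\vartheta}-\sin\vartheta-(\pi-2\vartheta)\cos\vartheta\right]d\vartheta. \tag{8}$$

For $\theta_e=\pi/2$, the case computed in Ref. [1], the sine series of $\vartheta(\pi-\vartheta)$ shows that the first term integrates to $7\zeta(3)/2$. Hence

$$\Pi_c=\frac{7\zeta(3)-6}{2\pi}\approx0.384.$$

We begin with estimates that hold for every admissible state, passive or active, and for any $S_0\in(-1,1)$. They apply at both contact lines, because a rotation by $\pi$ combined with $\mu\to-\mu$ preserves admissibility and replaces $S_0$ by $-S_0$.

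Put the left contact point at the origin. Let $(X,Z)$ be rotated coordinates with the $X$ axis along $(b+1,1)$. Since $Y'\ge-b$, we have $dX/ds\ge c$ on $\Gamma$. Thus $\Gamma$ is a graph $Z=G(X)$ with $|G'|\le C$, however large $Y'$ may be. The function $r=(x^2+X^2)^{1/2}$ is comparable to the distance from the origin, and $c\le dr/ds\le C$ on $\Gamma$.

For $\rho\le e^{-2}$, let $A_\rho$ be the part of $\Omega$ where $\rho<r<e\rho$, and set $E_\rho=E(A_\rho)$. Let $\bar\mu$ be the mean of $\mu$ over $A_\rho$. The Poincaré and trace inequalities give

$$\int_{A_\rho}\left(\frac{\psi^2}{\rho^4}+\frac{|\nabla\psi|^2}{\rho^2}\right)\le CE_\rho,\qquad
\int_{A_\rho}\frac{(\mu-\bar\mu)^2}{\rho^2}+\int_{\Gamma\cap A_\rho}\frac{(\mu-\bar\mu)^2}{\rho}\,ds\le C\int_{A_\rho}|\nabla\mu|^2. \tag{9}$$

The second inequality also holds on discs and half discs of radius $\rho$.

Now take $f=-\int_r^\infty h$ in Eq. (4), with $h\in L^2$ supported in $(\rho,e\rho)$. Since $\Psi$ vanishes at the origin, the right side is $\int_\Gamma\Psi h\,dr$. The left side is at most $C\ell(\rho E_\rho)^{1/2}\|h\|_2$. By duality,

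$$\frac1\rho\int_{\Gamma\cap A_\rho}\Psi^2\,ds\le C\ell^2E_\rho. \tag{10}$$

We next show that the interface leaves the wall at a finite angle. The mean curvature of the initial arc of length $s$ is $[\alpha(s)-\alpha(0)]/s$. That of the initial arc of length $as$ is at most $\pi/(as)$ in magnitude, where $a>1$ and $as\le1/2$. By Eq. (9) on a half disc of radius $as$, the two means differ by at most $C\sqrt a\,Ca\|\nabla\mu\|_2$. Equation (5) gives $Ca\|\nabla\mu\|_2\le1/\lambda$, so

$$|\alpha(s)-\alpha(0)|\le\frac{\pi}{a}+C\sqrt a\,\frac{s}{\lambda}.$$

Fixing $a$ large, we obtain $\cos\alpha\ge c$ for $s\le c\min(1,\lambda)$. Let $x_\rho$ be the value of $x$ at the point of $\Gamma$ where $r=\rho$. As $x$ increases along $\Gamma$,

$$x_\rho\ge c\min(\rho,\lambda). \tag{11}$$

This forces dissipation at each scale. Consider points whose $r$ lies in the middle third of $(\rho,e\rho)$. There $|\psi|\le Cx\sqrt{E_\rho}$. For $x\le c\rho$, this follows from the Poincaré and Sobolev inequalities on the half disc of radius $2x$ about the nearest wall point. Otherwise it follows from the same inequalities on $A_\rho$.

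By Eq. (10), one such point of $\Gamma$ also has $|\Psi|\le C\ell\sqrt{E_\rho}$. At that point $x/4\le q=\psi-\Psi\le C(x+\ell)\sqrt{E_\rho}$. Hence $E_\rho\ge c\min(1,x_\rho^2/\ell^2)$. Summing over $\rho=e^{-j}$ and using Eqs. (5) and (11),

$$1>Ca\,E\ge c\sum_{j\ge2}\min\left(Ca,\ \frac{e^{-2j}}{\lambda^2},\ 1\right). \tag{12}$$

For existence we need estimates in the opposite direction. Suppose that $|S|\le S_1$, where $|S_0|<S_1<1$, and let constants depend on $S_1$. Let $w$ be smooth and supported in a disc $B\subset\Omega$ of radius $\rho$ centered on $\Gamma$, with $|\nabla w|\le1$ and $|\nabla\nabla w|\le1/\rho$. Using either Eq. (3) or Eq. (9),

$$\left|\int_\Gamma\mu\,dw\right|\le C\min(1,\rho/\ell)\,E(B)^{1/2}.$$

For a passive interface only Eq. (9) is needed, since $\rho<\ell=1$.

Let $P$ be a set of at most five points of $\Gamma$, including both contact points, and let $\delta$ be the distance to $P$. Cover $\Gamma\setminus P$ by discs of bounded overlap, centered on $\Gamma$, whose radii $\rho_i$ are a small fixed multiple of $\delta$ at their centers. Suppose that $|\nabla^kw|\le C\delta^{1-k}$ on these discs for $k=0,1,2$. A partition of unity and the Cauchy-Schwarz inequality then give

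$$\left|\int_\Gamma\mu\,dw\right|\le C[\nu E(U)]^{1/2},\qquad \nu=\sum_i\min(1,\rho_i^2/\ell^2)\le C\Lambda. \tag{13}$$

The sum runs over the discs meeting the support of $w$, and $U$ is their union. The choice $w=q$ yields $E\le C\Lambda$.

Given $x_1<x<x_2$, let $g$ be the tent function on $[x_1,x_2]$ with vertex at $x$ and slopes $\tau$ and $\tau-1$, where $\tau=(x_2-x)/(x_2-x_1)$. By Eq. (2),

$$Ca\int_\Gamma\mu\,dg=S(x)-\tau S(x_1)-(1-\tau)S(x_2).$$

Split off from $g$ a smooth bump centered at $x$, of height $g(x)$ and width $\min(x-x_1,x_2-x)$. Equation (13) applies to the bump, with the points over $x_1$ and $x_2$ included in $P$. It applies to the remainder when the point over $x$ is included as well. Thus

$$|S(x)-\tau S(x_1)-(1-\tau)S(x_2)|\le C\,Ca\,[\Lambda E(U)]^{1/2}, \tag{14}$$

where $U$ is covered by discs centered on the arc over $[x_1,x_2]$. With $x_1=0$ and $x_2=1$,

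$$|S(x)-S_0(1-2x)|\le C\,Ca\,\Lambda. \tag{15}$$

Such bounds produce solutions by a degree argument. Given $S\in C[0,1]$ with $|S|\le S_1$, define a curve by $Y(0)=0$ and $Y'=S/\sqrt{1-S^2}$. For this fixed curve, Eqs. (3) and (4) are a linear problem for $\psi$ and for $\mu$ modulo constants. The coupling terms cancel when $(w,f)=(\psi,\mu)$, so the Lax-Milgram theorem gives a unique solution.

This solution depends continuously on $S$. Indeed, displacing the curve by at most $\epsilon$ changes $\int_\Gamma f\,dw$ by at most $\epsilon^{1/4}\|\nabla f\|_2\|\nabla w\|_4$, by Green's theorem. It changes $f(x,Y(x))$ in $L^2(0,1)$ by at most $\epsilon^{1/2}\|\nabla f\|_2$.

Normalize $\mu$ by $\int_\Gamma\mu\,dx=0$, and set ${\cal K}(S)(x)=\int_0^x\mu(x',Y(x'))\,dx'$. The continuous map ${\cal K}$ has range bounded in $H^1(0,1)$, so it is compact on $C[0,1]$. The solutions of

$$S=S_0(1-2x)+Ca\,{\cal K}(S) \tag{16}$$

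are exactly the steady states, once $-2S_0/Ca$ is added to $\mu$. At $Ca=0$ the Leray-Schauder degree in the ball $\max|S|<S_1$ is one. By homotopy invariance [16], if no steady state with $Ca\le Ca_1$ has $\max|S|=S_1$, then every such $Ca$ has a steady state with $\max|S|<S_1$.

We can now treat the passive interface, for which $Ca=\lambda^{-2}$ and $\Lambda=\ln2$. Take $S_1=b/\sqrt{1+b^2}$. For small $\lambda^{-2}$, Eq. (15) excludes $\max|S|=S_1$, so an admissible state exists. Conversely, the sum in Eq. (12) is at least $c\ln(1+\lambda^{-2})$, so every admissible state has $\lambda^{-2}\le C$. This proves Eq. (6).

For an active interface, existence for small $Ca\,\Lambda$ follows in the same way. If $Ca\le1$, the sum in Eq. (12) equals $Ca\sum_j\min(1,e^{-2j}/\ell^2)\ge c\,Ca\,\Lambda$, so $Ca\,\Lambda\le C$. If $Ca>1$, the sum is at least $c\ln(1+\lambda^{-2})$, and then $Ca\,\Lambda\le Ca/\ell^2=\lambda^{-2}\le C$. This proves Eq. (7).

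To obtain the exact constant we localize Eq. (5). Let $\chi_\rho=\chi(r/\rho)$, where $\chi$ decreases smoothly from $1$ on $[0,1]$ to $0$ on $[e,\infty)$. Take $w=\chi_\rho\psi$ in Eq. (3) and $f=\chi_\rho(\mu-\bar\mu)$ in Eq. (4). Because $\chi_\rho\Psi$ vanishes at both ends of $\Gamma$, their sum is

$$\int_\Omega\nabla\nabla\psi:\nabla\nabla w+\ell^2\int_\Omega\nabla\mu\cdot\nabla f=\int_\Gamma\mu\,d(\chi_\rho q)+\int_\Gamma(\mu-\bar\mu)\Psi\,d\chi_\rho.$$

By Eqs. (9) and (10), every term containing a derivative of $\chi_\rho$, other than the first on the right, is $O(E_\rho)$. Therefore

$$\left|\int_\Gamma\mu\,d(\chi_\rho q)-E(r<\rho)\right|\le CE_\rho. \tag{17}$$

The integral in Eq. (17) measures the slope at scale $\rho$. With $w=\chi_\rho q$, an integration by parts using Eq. (2) gives

$$\hat S(\rho)\equiv S_0+2Ca\int_\Gamma\mu\,dw=-2\int_\Gamma(\sin\alpha\,dw_x-\cos\alpha\,dw_y). \tag{18}$$

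On a straight ray from the origin, the last expression equals $\sin\alpha$.

We also need to know that a thin film is costly. We claim that

$$E_\rho\le K\ \text{ and }\ x_\rho\ge C\ell\sqrt K\qquad\text{imply}\qquad x_{e\rho}\ge\frac{c\rho}{1+K}. \tag{19}$$

We may assume that $x_{e\rho}/\rho$ is small. The middle third of the arc $\Gamma\cap A_\rho$ then covers a range of $y$ of length at least $c\rho$. By Eq. (10), $|\Psi|\le x/8$ except on a small fraction of this arc. So for a set of heights $y$ of measure at least $c\rho$, there is a point of $\Gamma$ with $\psi\ge x/8$. The no-slip condition gives $\psi^2\le(x^3/3)\int_0^x\psi_{xx}^2\,dx'$, and these horizontal segments lie in $A_\rho$. Integrating over $y$ gives $E_\rho\ge c\rho/x_{e\rho}$, which proves the claim.

The flow that emerges at intermediate scales is that of Huh and Scriven [2], which we need in the following form. Let $(R,\varphi)$ be polar coordinates in the half plane $|\varphi|<\pi/2$, and fix a ray $\varphi=\alpha$. Let $k(\varphi)=\sin(\alpha-\varphi)$ for $\varphi<\alpha$, and $k=0$ otherwise. Let $k^\perp$ be the part of $k$ orthogonal to $\sin\varphi$ and $\cos\varphi$ in $L^2(-\pi/2,\pi/2)$.

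Define $\psi_\alpha=RF(\varphi)$ by $F''+F=k^\perp\cos\alpha/\|k^\perp\|^2$, with $F=F'=0$ at $\varphi=-\pi/2$. Then $F=F'=0$ at $\varphi=\pi/2$ as well, and $\psi_\alpha=x$ on the ray. The only nonzero polar component of $\nabla\nabla\psi_\alpha$ is $(F''+F)/R$.

Put $\beta=\alpha+\pi/2$ and $a_1=(\beta-\sin\beta\cos\beta)/2$. Then $\|k^\perp\|^2=a_1-(2/\pi)(a_1^2+\frac14\sin^4\beta)$. The dissipation per unit of $\ln R$, regarded as a function of $S=\sin\alpha$, is therefore

$${\cal D}(S)=\frac{\cos^2\alpha}{\|k^\perp\|^2}=\frac{2\pi\cos^2\alpha}{\pi^2/4-\alpha^2-\alpha\sin2\alpha-\cos^2\alpha}. \tag{20}$$

Let $w\in H^2$ satisfy the no-slip conditions $w=w_x=0$ at $x=0$, and vanish near the origin and near infinity. With $W(\varphi)=\int wR^{-2}dR$ we have $\int k^\perp(W''+W)\,d\varphi=W(\alpha)$, and so

$$\int\nabla\nabla\psi_\alpha:\nabla\nabla w=\int(F''+F)(W''+W)\,d\varphi={\cal D}\int_{\rm ray}\frac{w}{x^2}\,dx. \tag{21}$$

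Define $\Phi(S)=\int_{S_0}^SdS'/{\cal D}(S')$. The substitution $\vartheta=\pi/2-\alpha$ shows that $\Pi_c=2\Phi(1)$.

Consider now any sequence of admissible states and radii $\rho$ such that

$$Ca\to0,\qquad\rho\to0,\qquad\rho/\ell\to\infty,\qquad\limsup E_{e^i\rho}\le K(1+i^2)\ \text{ for every integer } i. \tag{22}$$

We show that along a subsequence the interface at scale $\rho$ converges to a ray with $|\alpha|<\pi/2$, and the flow converges to $\psi_\alpha/2$.

Divide lengths and $\psi$ by $\rho$, and multiply $\mu$ by $\rho$. The equations and the dissipation keep their form, with $\ell$ replaced by $\ell/\rho\to0$ and with $q\to x/2$. Along a subsequence, $G$ converges locally uniformly to a Lipschitz function $G_\infty$ on $X\ge0$. By Eq. (9), $\psi$ converges to a limit $\psi_\infty$ on each annulus, weakly in $H^2$ and uniformly.

Equation (11) gives $x_{e^i\rho}/\ell\ge c\min(e^i\rho/\ell,\,Ca^{-1/2})\to\infty$. Hence Eq. (19) applies for each $i$, and the limit curve meets the wall only at the origin. By Eq. (10), $\psi_\infty=x/2$ on this curve.

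Around any point of the curve other than the origin, take a small box $I\times J$ in the coordinates $(X,Z)$ that avoids the wall and whose middle part contains the graphs over $I$. In Eq. (3) take $w=g(X)h(Z)$, with $g\in H_0^2(I)$ and a cutoff $h$ equal to one on that middle part. With $\tilde S=G'/\sqrt{1+G'^2}$ we have $\kappa=d\tilde S/dX$, so

$$\left|\int_I\tilde S\,g''\,dX\right|\le C_I\,Ca\,\|g''\|_2.$$

Thus $\tilde S$ is within $O(Ca)$ of an affine function in $L^2(I)$. Equivalently, $G$ is within $O(Ca)$ in $H^1(I)$ of a graph $G_0$ of constant curvature. It follows that the tangents converge strongly in $L^2$ and that the limit curve has constant curvature. Being unbounded, it is a ray.

To find the limit flow, take a smooth $w$ supported in the box. The right side of Eq. (3) is ${\cal L}(G)/Ca$, where

$${\cal L}(G)=\int\kappa\,dw=-\int_I\frac{G'(w_{XX}-w_{ZZ})+(G'^2-1)w_{XZ}}{\sqrt{1+G'^2}}\,dX.$$

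We have ${\cal L}(G_0)=0$ because $G_0$ has constant curvature. The integrand is smooth in $(G,G')$, and the slopes are bounded. Taylor's formula therefore gives ${\cal L}(G)/Ca\to{\cal L}'(G_\infty)\gamma$, where $\gamma$ is the weak $H^1$ limit of $(G-G_0)/Ca$ along a subsequence.

On a straight line $\kappa=0$, so ${\cal L}'(G_\infty)\gamma$ is a multiple of $\int\gamma''\,dw$, taken along the line in the sense of distributions. It vanishes if $w=0$ on the line. By a partition of unity and density, $\int\nabla\nabla\psi_\infty:\nabla\nabla w=0$ for every $w$ allowed in Eq. (21) that vanishes on the ray.

The difference $\tilde\psi=\psi_\infty-\psi_\alpha/2$ has the same property, by Eq. (21), and itself vanishes on the ray. We remove it by the hole-filling argument of Widman [17]. Let $Q_j$ be the integral of $|\nabla\nabla\tilde\psi|^2$ over $e^{-j}<r<e^j$. The choice $w=(\chi_{e^j}-\chi_{e^{-j-1}})\tilde\psi$ and the first inequality in Eq. (9) give $Q_j\le C(Q_{j+1}-Q_j)$. So $Q_j$ either vanishes identically or grows exponentially. But Eq. (22) gives $Q_j=O(j^3)$. Hence $\tilde\psi$ is affine, and the no-slip conditions give $\tilde\psi=0$.

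In the original variables this convergence has three consequences:

$$\hat S(\rho)\to\sin\alpha,\qquad\liminf E_\rho\ge\frac{{\cal D}(\sin\alpha)}4,\qquad\frac{\hat S(e\rho)-\hat S(\rho)}{Ca}\to\frac{{\cal D}(\sin\alpha)}2. \tag{23}$$

The first follows from Eq. (18) and the convergence of the tangents. The latter also provides a point of $\Gamma\cap A_\rho$ at which $S-\hat S(\rho)\to0$. The second is weak lower semicontinuity. For the third, use Eq. (3) with $w=(\chi_{e\rho}-\chi_\rho)q$, multiplied by a cutoff equal to one near the ray and zero near the wall. Equation (21) then gives $\int_\Gamma\mu\,dw\to{\cal D}/4$.

Most scales satisfy Eq. (22). Let $N=\ln(1/\ell)$, and consider admissible states with $\ell\to0$ and $Ca\,N\to\Pi\in(0,\infty)$. From here on constants may depend on $\Pi$. Set $\rho_j=\ell e^j$ for $0\le j\le N-2$, and write $E_j=E_{\rho_j}$ and $\hat S_j=\hat S(\rho_j)$. Call $j$ *good* if

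$$\sqrt N\le j\le N-\sqrt N\qquad\text{and}\qquad\sum_i\frac{E_i}{1+(i-j)^2}\le K.$$

Since $\sum_jE_j\le1/Ca\le CN$, all but $CN/K+o(N)$ indices are good. Every sequence of good indices satisfies Eq. (22), and so has a subsequence satisfying Eq. (23). For fixed $K$ it follows, uniformly over good $j$, that $\hat S_j$ stays away from $\pm1$ and that

$$E_j\ge\tfrac14{\cal D}(\hat S_j)-o(1),\qquad\hat S_{j+1}-\hat S_j=Ca\left[\tfrac12{\cal D}(\hat S_j)+o(1)\right]. \tag{24}$$

We first prove that $\Pi\le\Pi_c$. The functions $S_0+2Ca\,E(r<\ell^{1-t})$ are bounded and nondecreasing on $0\le t<1$. By Helly's theorem a subsequence converges pointwise to a nondecreasing function $H(t)\ge S_0$. By Eq. (17), their values at $t=j/N$ equal $\hat S_j+o(1)$ for good $j$.

For any $t<1$ and sufficiently large $K$, there are good indices with $j>tN$. Therefore $H(t)<1$. For $t_1<t_2<1$, we keep only the dissipation at good scales and use Eq. (24) to obtain

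$$H(t_2)-H(t_1)\ge\frac\Pi2\left(t_2-t_1-\frac CK\right)\min_{[H(t_1),H(t_2)]}{\cal D}.$$

Letting $K\to\infty$ shows that $H'\ge(\Pi/2){\cal D}(H)$ almost everywhere. As $\Phi(H)$ is nondecreasing and nonnegative, this implies $\Phi(1)\ge\Phi(H(t))\ge\Pi t/2$. Letting $t\to1$ gives $\Pi\le\Pi_c$. Since Eq. (7) already bounds $Ca_+N$, we conclude that $\limsup Ca_+N\le\Pi_c$.

It remains to show that steady states persist up to this value. Fix $0<\Pi_1<\Pi_c$, define $S_*$ by $2\Phi(S_*)=\Pi_1$, and choose $S_1\in(S_*,1)$. We claim that every sequence of steady states with $\ell\to0$, $Ca\,N\le\Pi_1$ and $|S|\le S_1$ satisfies

$$-S_0-o(1)\le S(x)\le S_*+o(1)\qquad\text{uniformly in } x. \tag{25}$$

We may assume that $Ca\,N\to\Pi$. If $\Pi=0$, the claim follows from Eq. (15). Otherwise all the preceding estimates apply, with $b$ replaced by $S_1/\sqrt{1-S_1^2}$.

Apply Eq. (13) to each function $(\chi_{\rho_{j+1}}-\chi_{\rho_j})q$. For these $\nu\le C$, and the sets $U$ have bounded overlap. Thus for any set ${\cal J}$ of indices,

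$$\sum_{j\in{\cal J}}|\hat S_{j+1}-\hat S_j|\le C\,Ca\,(|{\cal J}|E)^{1/2}\le C(|{\cal J}|/N)^{1/2}.$$

Similarly $|\hat S_0-S_0|\le C\,Ca\sqrt E\to0$. Along a subsequence, $\hat S_j$ as a function of $t=j/N$ therefore converges uniformly to a continuous function $H(t)$ with $H(0)=S_0$. Moreover $|H|\le S_1$, because at good scales $\hat S_j$ is close to a value of $S$.

The indices that are not good contribute $O(K^{-1/2})$ to the increments of $H$. Letting $K\to\infty$ in Eq. (24) gives

$$H'=\frac\Pi2{\cal D}(H). \tag{26}$$

Hence $S_0\le H\le S_*$. At the right wall the same equation holds with initial value $-S_0$, and by comparison its solution lies in $[-S_0,S_*]$.

We now pass from these averages to pointwise values. Given a small $\epsilon>0$, take $K$ large. Choose at each wall a sequence of good indices whose gaps, including those to $0$ and $N$, lie between $\epsilon N$ and $4\epsilon N$. Each chosen annulus contains a point of $\Gamma$ at which Eq. (25) holds. It also holds at the two contact points.

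The chosen curves $r=\rho_j$ divide $\Omega$ into regions. By Eqs. (5) and (17), the dissipation in each region is $\int_\Gamma\mu\,d(\omega q)+O(K)$. Here $\omega$ is a single cutoff for the two end regions, one minus two cutoffs for the central region, and a difference of two cutoffs for the others. In every case Eq. (13) applies with $\nu\le C\epsilon N$. Each region thus dissipates at most $C\sqrt\epsilon\,N+CK$.

Apply Eq. (14) between consecutive chosen points. The set $U$ meets at most three regions, so the right side is at most $C\epsilon^{1/4}+o(1)$. Since $\epsilon$ is arbitrary, Eq. (25) follows.

For small $\ell$, then, no steady state with $Ca\le\Pi_1/N$ has $\max|S|=S_1$. The degree argument following Eq. (16) gives a steady state for every such $Ca$. The lower bound in Eq. (25) makes it admissible for the original $b$. Hence $\liminf Ca_-N\ge\Pi_1$ for every $\Pi_1<\Pi_c$, which completes the proof of Eq. (8).

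We now compare with earlier theories. Equation (26) is Cox's law for equal viscosities [3], and $\Pi_c$ is the value at which his apparent contact angle vanishes. For small $\theta_e$, Eq. (8) gives $\Pi_c\simeq2\theta_e^3/9$, the leading term known from lubrication theory [4]. The constant is thus the one that formal matching predicts. The new conclusion is that it is a true threshold of the nonlinear problem. No admissible branch survives above it, including branches that contain long films or are disconnected from equilibrium.

The results also identify the length that controls each scaling form of Ref. [1]. For a passive interface it is $l_0$. For an active interface of bounded slope with $Ca\le1$, Eqs. (12) and (13) show that the mean tilt $\int_0^1S\,dx$ lies between two constant multiples of $Ca\,\Lambda$. The cutoff is therefore the velocity independent length $l_D$, in agreement with Refs. [9,10]. Equation (7) connects the two regimes, since $Ca\,\Lambda\to(L/l_0)^2$ when $\ell\to\infty$ at fixed $l_0/L$.

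In summary, diffusion sustains an admissible steady interface only in a bounded range of shear rates. This range is fixed to within constant factors for all mobilities by Eqs. (6) and (7), and to leading order in a wide channel by Eq. (8). The proofs concern the sharp interface equations with equal viscosities and no inertia. They do not exclude interfaces with overhangs or with slopes below $-b$, and they do not address uniqueness, stability, or the motion above threshold. The numerical value of the passive threshold and the corrections to Eq. (8) remain open.

---

[1] H.-Y. Chen, D. Jasnow and J. Viñals, Phys. Rev. Lett. **85**, 1686 (2000).

[2] C. Huh and L. E. Scriven, J. Colloid Interface Sci. **35**, 85 (1971).

[3] R. G. Cox, J. Fluid Mech. **168**, 169 (1986).

[4] J. Eggers, Phys. Rev. Lett. **93**, 094502 (2004).

[5] D. Jacqmin, J. Fluid Mech. **517**, 209 (2004).

[6] M. Sbragaglia, K. Sugiyama and L. Biferale, J. Fluid Mech. **614**, 471 (2008).

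[7] U. Lācis *et al.*, arXiv:2112.09682.

[8] P. Seppecher, Int. J. Eng. Sci. **34**, 977 (1996); D. Jacqmin, J. Fluid Mech. **402**, 57 (2000).

[9] P. Yue, C. Zhou and J. J. Feng, J. Fluid Mech. **645**, 279 (2010).

[10] H. Kusumaatmaja, E. J. Hemingway and S. M. Fielding, J. Fluid Mech. **788**, 209 (2016).

[11] T. Fullana, S. Zaleski and G. Amberg, arXiv:2503.14065.

[12] L. Giacomelli, M. V. Gnann and F. Otto, Nonlinearity **29**, 2497 (2016); M. V. Gnann and A. C. Wisse, Nonlinearity **35**, 3560 (2022).

[13] M. V. Gnann, H. Knüpfer, K. M. Lam, N. Masmoudi and J. Sauer, arXiv:2611.22008.

[14] M. Rauchecker and M. Wilke, arXiv:2002.00668.

[15] P. G. de Gennes, Rev. Mod. Phys. **57**, 827 (1985).

[16] K. Deimling, *Nonlinear Functional Analysis* (Springer, Berlin, 1985).

[17] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).
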